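\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Arnold diffusion driven by dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an integrable Hamiltonian system with $n\ge2$ actions, subject to a time-periodic Hamiltonian perturbation of size $\eps$ and to a friction of size $\lambda$. Friction is usually viewed as an obstacle that diffusing orbits must outrun. We show that it can be the cause of diffusion. For an open and dense set of smooth perturbations, and for all $\eps^{1+\beta}\le\lambda\le\rho_0\eps$, there are true orbits whose actions trace a prescribed curve in time $O(1/\lambda)$. The curve is subject to an explicit cone condition. Under nondegeneracy assumptions, this condition is void if the integrable Hamiltonian has indefinite Hessian, and also if it is convex and the friction is non-integrable in the sense of Frobenius. For the damped rotator-pendulum system with a generic coupling, we obtain arbitrarily large growth of the energy of the rotator, against a friction of order $\eps$, in time $O(1/\eps)$. This is shorter than the optimal diffusion time of the conservative problem.
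\end{abstract}

\maketitle

\section{Introduction}

Arnold diffusion \cite{Arnold} is the phenomenon by which an arbitrarily small perturbation of an integrable Hamiltonian system changes the actions of some orbits by an amount of order one. Many of the systems in which one would like to see it, such as satellites, particle beams, or energy harvesting devices, are also weakly damped. It is therefore natural to ask, following Chirikov \cite{Chirikov}, what role Arnold diffusion plays in the presence of small dissipation.

Akingbade, Gidea and M-Seara \cite{AGS} studied this question for a rotator and a pendulum, with a time-periodic coupling of size $\eps$ and a friction of size $\lambda$. For two special families of couplings, and for $\lambda=\bar\rho\,\eps/\log(1/\eps)$ with $\bar\rho$ small, they constructed pseudo-orbits along which the rotator gains energy against the friction. They left true orbits and general couplings for future work. Their restriction on $\lambda$ comes from a competition: conservative diffusion has speed $\eps/\log(1/\eps)$, and it has to be faster than the drift due to friction. For a system that is close to integrable in action-angle variables, this reasoning would only allow an extremely small friction, exponentially small in the setting of Nekhoroshev's theorem.

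In this paper we describe a mechanism in which there is no such competition. The friction sets the actions in motion, resonances steer this motion, and the periodic forcing supplies the energy. The speed of diffusion is \emph{proportional} to the friction.

Specifically, we consider systems of the form
\begin{equation}\label{eq:main}
\begin{split}
\dot\theta&=\nabla H_0(I)+\eps\,\partial_If(I,\theta,t),\\
\dot I&=-\eps\,\partial_\theta f(I,\theta,t)-\lambda G(I),
\end{split}
\end{equation}
with $n\geq2$ actions. The unperturbed system has no hyperbolicity, and $H_0$ need not be convex. We define a class of admissible curves in terms of $H_0$ and $G$ alone. We show that, for generic $f$, each of them is traced by the actions of a true orbit in time $O(1/\lambda)$, whenever $\eps^{1+\beta}\le\lambda\le\rho_0\eps$. In many cases every curve is admissible, including those that run directly against the friction. The precise statement is Theorem \ref{thm:main}.

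A librating pendulum together with a rotator has an indefinite Hessian, and the result applies to it. For the system of \cite{AGS} with a generic coupling we thus obtain true orbits that cross any prescribed range of actions. The logarithm disappears both from the size of the friction and from the diffusion time; see Theorem \ref{thm:pendulum}.

\section{Conservative and dissipative mechanisms}

For conservative rotator-pendulum systems, diffusion has been established by geometric and by variational methods; see, e.g., \cite{DLS,Treschev,BBB}, and \cite{DT} for motion along prescribed curves in higher dimension. The diffusion time can be made $O(\eps^{-1}\log(1/\eps))$. It is proved in \cite{BBB} that this order is optimal for analytic couplings that are trigonometric polynomials in the rotator angles and in time. For perturbations of $H_0(I)$ we refer to \cite{BKZ,KZ} in the smooth convex case, and to the recent preprint \cite{Gulkanov} in the analytic case without convexity. For steep analytic systems the diffusion time is exponentially long \cite{Nekhoroshev}.

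On the dissipative side, the theory of normally hyperbolic manifolds and scattering maps has been extended to conformally symplectic systems in \cite{GLS}. It has long been known that an orbit captured in a resonance can be carried along it by a non-conservative force. This is Tennyson's `resonance streaming' \cite{Tennyson}. The mathematical theory of capture is surveyed in \cite{Neishtadt}. See also \cite{CL} for resonant normal forms with dissipation, and \cite{Friction} for an energy gain induced by friction at a resonance. Motion along one resonance is therefore not new. What we prove is that such motions can be concatenated, for generic perturbations, into a global instability.

Two examples explain the idea. In both, $H_0=\frac12I\cdot AI$, the vector $G$ is constant, and $\la v,w\ra=v\cdot Aw$.

\begin{ex}
Let $f=\cos x$, where $x=k\cdot\theta+k_0t$ and $\la k,k\ra\ne0$. Then
\[
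\ddot x=\eps\la k,k\ra\sin x-\lambda\la k,G\ra .
\]
If $\lambda/\eps$ is small, this pendulum with torque has a saddle. For an orbit that sits at the saddle we have $\dot I=\lambda Z_k$, where
\begin{equation}\label{eq:Z}
Z_k=-G+\frac{\la k,G\ra}{\la k,k\ra}\,k .
\end{equation}
We say that the orbit \emph{slides} along the resonance. The vector $Z_k$ is the projection of $-G$, along $k$, onto the resonant hyperplane.
\end{ex}

\begin{ex}
Let $A=\mathrm{diag}(1,-2)$ and $G=(1,0)$. For $k=(2,\pm1)$ we find $Z_k=(1,\pm1)$. An orbit that could alternate between resonances of these two kinds would move with mean velocity $+\lambda G$. It would advance straight against the friction, as a boat does when it tacks against the wind.
\end{ex}

Three difficulties stand between these examples and a theorem. First, an orbit has to pass from one resonance to another. Second, a given perturbation has strong resonances of its own, and they have to be crossed against the friction. We solve both problems with one heteroclinic connection at a double resonance (Section \ref{sec:junction}). Third, as $\lambda/\eps\to0$, an unbounded number of weak resonances become able to capture the orbit. We avoid them by a volume estimate on the set of orbits that follow the prescribed itinerary (Section \ref{sec:proof}).

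Several of our tools have antecedents. Switching between families of hyperbolic periodic orbits in order to steer a slow drift is the idea of \cite{GT}. The return map in Section \ref{sec:junction} is a form of the separatrix map \cite{Chirikov,Treschev}. The scheme of starting from a trigonometric polynomial, and crossing its resonances with the help of much weaker added harmonics, appears for conservative systems in \cite{Gulkanov}. We follow orbits by covering relations with cone conditions, in the spirit of \cite{Zgliczynski}. The volume estimate adapts the averaging argument of Anosov and Kasuga (see \cite{LM}) to a set of orbits of codimension two.

\section{Model}\label{sec:model}

Let $D\subset\R^n$ be open, $n\ge2$, and let $\T=\R/2\pi\Z$. In \eqref{eq:main}, the function $H_0$ and the vector field $G$ are $C^\infty$ on $D$. The perturbation $f$ belongs to $C^r(D\times\T^{n+1})$, $2\le r\le\infty$, with the topology of $C^r$ convergence on compact sets. We write
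\[
\lambda=\eps\rho,\qquad \omega=\nabla H_0,\qquad A=D^2H_0,\qquad \la v,w\ra=v\cdot A(I)w .
\]
A vector $v$ is \emph{isotropic} if $\la v,v\ra=0$. For $\hat k=(k,k_0)\in\Z^n\times\Z$ we set
\[
x_k=k\cdot\theta+k_0t,\qquad \Omega_k(I)=k\cdot\omega(I)+k_0,\qquad \Sigma_k=\{\Omega_k=0\},
\]
leaving $k_0$ out of the subscripts. A \emph{resonance} is a primitive vector $\hat k$ with $k\neq0$, taken up to sign. A point of $\Sigma_k$ is \emph{regular} if, at that point, $k$ and $G$ are non-isotropic and linearly independent. We assume:
\begin{description}
\item[(H1)] $\det A\ne0$ and $G\ne0$ on $D$.
\item[(H2)] For every resonance, the regular points are dense in $\Sigma_k$.
\end{description}
Condition (H2) excludes, in particular, the isotropic resonances along which conservative systems are known to drift fast.

Consider the open cone
\[
\mathcal C(I)=\{v\in\R^n\,:\,\la v,v\ra\la v,G\ra<0\},
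\]
and let $\mathcal K(I)$ be its convex hull. A continuous curve $\gamma:[0,1]\to D$ is \emph{admissible} if it is a uniform limit of piecewise $C^1$ curves whose one-sided velocities belong to $\mathcal K$ at every point. A curve $I(t)$, $t\in[0,T]$, \emph{$\delta$-traces} $\gamma$ if $|I(t)-\gamma(\psi(t))|<\delta$ for some nondecreasing surjection $\psi:[0,T]\to[0,1]$.

Our main application is the system of \cite{AGS}, with a general coupling $H_1(p,q,I,\theta,t)$:
\begin{equation}\label{eq:pendulum}
\begin{aligned}
\dot p&=\sin q-\eps\,\partial_qH_1-\lambda p, &\qquad \dot q&=p+\eps\,\partial_pH_1,\\
\dot I&=-\eps\,\partial_\theta H_1-\lambda(I-\omega_*), & \dot\theta&=I+\eps\,\partial_IH_1 .
\end{aligned}
\end{equation}
Here $I$ is a scalar and $\omega_*\in\R$. The energy of the pendulum is $h_1=p^2/2+\cos q-1$. Librations correspond to $-2<h_1<0$, and the separatrix to $h_1=0$.

\section{Main results}

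\begin{thm}\label{thm:main}
Assume (H1) and (H2). Let $\gamma$ be an admissible curve, injective if $n=2$, and let $\delta>0$. Then there is an open and dense set $\mathcal U\subset C^r(D\times\T^{n+1})$ with the following property. For each $f\in\mathcal U$ there exist $\beta,\rho_0,C>0$ such that, whenever $\eps>0$ and
\begin{equation}\label{eq:range}
\eps^{1+\beta}\le\lambda\le\rho_0\,\eps ,
\end{equation}
the system \eqref{eq:main} has an orbit whose actions $I(t)$, $t\in[0,T]$, $\delta$-trace $\gamma$, with
\[
T\le C/\lambda .
\]
The constants can be chosen uniformly in a $C^2$ neighborhood of $f$.
\end{thm}

Admissibility is often no restriction. Let $\alpha=\la G,\cdot\,\ra=\sum_iG_i\,d\omega_i$.

\begin{prop}\label{prop:admissible}
Assume (H1).
\begin{itemize}
\item[(i)] If $A(I)$ is indefinite, and either $n\ge3$ or $\la G,G\ra\ne0$ at $I$, then $\mathcal K(I)=\R^n$.
\item[(ii)] If $A$ is definite and $\alpha\wedge d\alpha\ne0$ on $D$, then every curve is admissible.
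\end{itemize}
\end{prop}

For instance, let $n\ge3$, let $A>0$ be constant, and let $G(I)=\mathsf DI$, where $\mathsf D$ is a diagonal matrix of positive damping rates that does not commute with $A$. Then $\alpha\wedge d\alpha\ne0$ outside a proper linear subspace.

Applying Theorem \ref{thm:main} to countably many curves and values of $\delta$, we obtain:

\begin{cor}
Assume (H1), (H2), and that the hypotheses of (i) or of (ii) hold throughout $D$. Then, for a residual set of $f$, the conclusion of Theorem \ref{thm:main} holds for every injective curve in $D$ and every $\delta>0$.
\end{cor}

For the rotator-pendulum system we prove the following.

\begin{thm}\label{thm:pendulum}
Let $\omega_*\in\R$, let $I_1<I_2$ be arbitrary, and let $\mathcal H\subset(-2,0)$ be an open interval. For each $H_1$ in an open and dense set of $C^r$ couplings there exist $\beta,\rho_0,C>0$ such that, under \eqref{eq:range}, the system \eqref{eq:pendulum} has an orbit with
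\[
I(0)<I_1,\qquad I(T)>I_2,\qquad h_1\in\mathcal H\ \text{ on }[0,T],\qquad T\le C/\lambda .
\]
For a residual set of couplings this holds for all $I_1$, $I_2$ and $\mathcal H$.
\end{thm}

\begin{rem}
For small $\eps$, the range \eqref{eq:range} contains $\lambda=\bar\rho\,\eps/\log(1/\eps)$ for every $\bar\rho>0$. Its upper end has the optimal order, since in \eqref{eq:pendulum} the quantity $|I-\omega_*|$ decreases wherever it exceeds $(\eps/\lambda)|\partial_\theta H_1|$. For $\lambda=\rho_0\eps$ the time $O(1/\eps)$ is optimal too, because $\dot I=O(\eps)$.
\end{rem}

The cone condition cannot be dropped.

\begin{prop}\label{prop:converse}
Fix $f\in C^2$ and $\rho>0$, and let $\lambda=\rho\eps$. Suppose that the actions of solutions of \eqref{eq:main}, as functions of $\eps t$, converge uniformly to a curve $I$ in $D$ as $\eps\to0$. Then $\la\dot I,\dot I+\rho G\ra=0$ almost everywhere. In particular, $\la\dot I,\dot I\ra\la\dot I,G\ra\le0$.
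\end{prop}

Thus, if $A>0$ and $\alpha$ is exact, a primitive of $\alpha$ cannot increase along a limit curve. This is the case for convex $H_0$ and $G=I-I_*$.

\begin{rem}
Genericity is meant in the $C^r$ topology. The set $\mathcal U$ contains analytic functions, but we do not claim that it is dense in an analytic norm, nor that the two special families of couplings in \cite{AGS} are covered. The diffusing initial conditions contain an open set, whose measure we do not estimate.
\end{rem}

\section{Preliminaries}

\subsection{Rescaled system}
We use the time $\tau=\sqrt\eps\,t$, denote $d/d\tau$ by a prime, and set $y_k=\Omega_k(I)/\sqrt\eps$. Then
\begin{equation}\label{eq:xy}
x_k'=y_k+\sqrt\eps\,k\cdot\partial_If,\qquad y_k'=-\la k,\partial_\theta f+\rho G\ra .
\end{equation}
Tangent vectors at a fixed time are measured in the metric $|d\theta|^2+|dI|^2/\eps$, and we use the symplectic form $\varpi=\eps^{-1/2}dI\wedge d\theta$. Over compact subsets of $D$, the variational equation has bounded coefficients in this metric. The Lie derivative of $\varpi$ along the rescaled vector field is
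\begin{equation}\label{eq:Lie}
-\rho\,dG\wedge d\theta=O(\rho\sqrt\eps).
\end{equation}
The letters $c,C$ denote positive constants independent of $\eps$ and $\rho$.

\subsection{Oscillatory integrals}
Suppose that $|y_m|\ge Y_0\ge1$ along an orbit, on a $\tau$-interval of bounded length. Differentiating $\phi\,e^{ix_m}/y_m$ and using \eqref{eq:xy} gives
\begin{equation}\label{eq:osc}
\Big|\int\phi(\tau)\,e^{ix_m}\,d\tau\Big|\le C\,|\hat m|\,\|\phi\|_{\mathrm{Lip}}/Y_0 ,
\end{equation}
where the Lipschitz norm includes the supremum norm. We truncate Fourier series in $(\theta,t)$ by means of the Fej\'er mean $f_L$ of order $L$. Since $\partial_\theta f$ is Lipschitz,
\begin{equation}\label{eq:Fejer}
|\partial_\theta(f-f_L)|\le CL^{-1/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
The limit curve is Lipschitz. Consider an instant at which it is differentiable, and let $\mathcal L$ be the span of the vectors $m$ for which $\Omega_m(I)=0$ at that instant. By \eqref{eq:osc}, the other harmonics of $f_L$ do not contribute to the limit on a short interval around it. Letting $L\to\infty$ and using \eqref{eq:Fejer}, we get $\dot I+\rho G\in\mathcal L$. On the other hand, the derivative $\la m,\dot I\ra$ of $\Omega_m(I)$ vanishes at almost every instant at which $\Omega_m(I)=0$. Hence $\la\mathcal L,\dot I\ra=0$ almost everywhere.
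\end{proof}

\subsection{Admissible curves}

\begin{proof}[Proof of Proposition \ref{prop:admissible}]
(i) If $\mathcal K(I)\ne\R^n$, some nonzero linear form $\ell$ is nonnegative on $\mathcal C(I)$. The cubic that defines $\mathcal C(I)$ is odd, so $\ell(v)\la v,v\ra\la v,G\ra\le0$ for all $v$. The factor $\la v,v\ra$ changes sign across the isotropic cone. Therefore this cone lies in the union of the hyperplanes $\{\ell=0\}$ and $\{\la\cdot,G\ra=0\}$. This is impossible for $n\ge3$, and for $n=2$ it forces $G$ to be isotropic.

(ii) The distribution $\ker\alpha$ is bracket generating. By the Chow--Rashevskii theorem \cite{Montgomery}, two points of any ball in $D$ can be joined inside that ball by finitely many orbit segments of smooth vector fields tangent to $\ker\alpha$. Hence such concatenations approximate any curve. Here $\mathcal K$ is an open half-space bounded by $\ker\alpha$, and it contains $-G$. It remains to add a small positive multiple of $-G$ to each of the vector fields.
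\end{proof}

\section{A transverse heteroclinic connection at a double resonance}\label{sec:junction}

Near a point where two resonances $k,l$ meet, the model for $x=(x_1,x_2)=(x_k,x_l)$ and $y=(y_k,y_l)$ is
\begin{equation}\label{eq:model}
x'=y,\qquad y'=-\Gamma\nabla U(x),\qquad E=\tfrac12\,y\cdot\Gamma^{-1}y+U(x).
\end{equation}
Here $\Gamma$ is the Gram matrix of $k,l$ for $\la\cdot,\cdot\ra$, and $E$ is the conserved energy. We take
\begin{equation}\label{eq:U}
U(x)=W(x_1)+\sgn(\Gamma_{22})\,w(x_1)\cos x_2 .
\end{equation}
A smooth periodic function $W$ is \emph{peaked} if $\Gamma_{11}W$ attains its maximum at a unique point $x_*$, the \emph{peak}, and this maximum is nondegenerate. It is a \emph{spike of width $b$} if, moreover, $\Gamma_{11}W$ equals its minimum for $|x_1-x_*|\ge b$.

\begin{prop}\label{prop:junction}
Let $\Gamma_{11}\Gamma_{12}\Gamma_{22}\det\Gamma\ne0$. Assume that either
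\begin{itemize}
\item[(a)] $\Gamma_{11}\Gamma_{22}>0$ and $W$ is peaked, or
\item[(b)] $\Gamma_{11}\Gamma_{22}<0$ and $W$ is a spike of sufficiently small width, depending on $\Gamma$.
\end{itemize}
Prescribe a sign for $y_1$, and a direction for the connection in (ii) below. Then there is a smooth function $w\ge0$, $w\not\equiv0$, supported in $|x_1-x_*-\pi|\le1$, and arbitrarily $C^\infty$-small in case (a), such that:
\begin{itemize}
\item[(i)] The system \eqref{eq:model} has a smooth family of hyperbolic periodic orbits $P_E$ with positive multipliers, where $E/(\Gamma^{-1})_{11}$ ranges over a half-line $(E_1,\infty)$. Along $P_E$ the velocity $y_1$ has the prescribed sign, $x_1$ makes one turn, and $x_2$ makes none. As $|E|\to\infty$, we have $|y_1|\to\infty$ and $(x_2,y_2)\to0$ uniformly on $P_E$.
\item[(ii)] For $E$ in some open interval, $P_E$ is connected in the prescribed direction with a hyperbolic periodic orbit
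\[
Q_E=\{x_1=x_*,\ y_1=0,\ y_2=\mathrm{const}\ne0\}
\]
by a heteroclinic orbit that is transverse in the energy level.
\end{itemize}
These properties are preserved when $U$ is multiplied by a positive constant.
\end{prop}

\begin{proof}
The last assertion follows by rescaling time. Using time reversal and the change $x\mapsto-x$, we may assume that $y_1>0$ and that the connection goes from $Q_E$ to $P_E$. We translate $x_1$ so that $x_*=\pi$, and set
\[
a=\frac{\Gamma_{12}}{\Gamma_{11}},\qquad \sigma=\frac{\det\Gamma}{\Gamma_{11}^2},\qquad
\varsigma=\sgn(\sigma+a^2)=\sgn(\Gamma_{11}\Gamma_{22}).
\]
Let $\xi=x_2-ax_1$ and $\zeta=\xi'$. Within this proof we multiply the energy by $\Gamma_{11}$ and add a constant, so that
\[
E=\frac{y_1^2}{2}+\frac{\zeta^2}{2\sigma}+V(x_1)+\varsigma\eta\,w_0(x_1)\cos(\xi+ax_1),\qquad \max V=V(\pi)=0 .
\]
Here $\eta w_0=|\Gamma_{11}|w$, the function $w_0\ge0$ is a bump at $x_1=0$, and $\eta$ is small. In case (b) we normalize $\min V=-1$, so $V=-1$ near the support of $w_0$.

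Outside this support, $\zeta$ and $h=E-\zeta^2/(2\sigma)$ are constant. For $\eta=0$ and $h>0$, one turn of $x_1$ takes the time
\[
\Pi(h)=\int_0^{2\pi}\big(2(h-V)\big)^{-1/2}dx_1 .
\]
By H\"older's inequality,
\[
\mathsf q(h):=-4\pi^2\,\Pi^{-3}\,\frac{d\Pi}{dh}\ \ge\ 1 ,
\]
with equality for a constant potential.

Near a given level $h\geq 0$ we make all estimates after dividing velocities by $\sqrt{1+h}$, and $V$, $\eta$ and the energies by $1+h$. In these units, $y_1$ ranges over a fixed compact subset of $(0,\infty)$ on the support of $w_0$, and $\Pi\ge\Pi_0>0$. We only consider $|\zeta|\le4\pi|a|/\Pi_0$. The estimates below are therefore uniform in $h$.

\smallskip
\emph{Step 1: the return map.}
Fix $E$, and use $(\xi,\zeta)$ as coordinates on the section $\{x_1=0\}$, where $\xi=x_2$. Follow the flow with $\eta=0$ back to the left of the support of $w_0$, cross the support with the true flow, and return to the section with $\eta=0$. This defines a `kick' $(\xi,\zeta)\mapsto(\bar\xi,\bar\zeta)$, which is smooth up to and across $h=0$. In $C^1$,
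\[
\bar\xi=\xi+O(\eta),\qquad
\bar\zeta=\zeta+\varsigma\sigma\eta\,\big(\mathrm{Im}(Me^{i\xi})+O(\eta)\big),
\]
where
\[
M=\int w_0(x_1(\tau))\,e^{i(\zeta\tau+ax_1(\tau))}\,d\tau
\]
is computed along one unperturbed passage with $x_1(0)=0$. We fix $w_0$ with support so small that the phase stays in $[-\pi/4,\pi/4]$. Then $c\le|M|\le C$ and $|\arg M|\le\pi/4$.

The return map is conjugate to the kick followed by
\[
(\xi,\zeta)\mapsto(\xi+S(\zeta),\zeta),\qquad S(\zeta)=\zeta\,\Pi\Big(E-\frac{\zeta^2}{2\sigma}\Big)+2\pi a .
\]
A direct computation gives
\begin{equation}\label{eq:twist}
\varsigma\sigma\,\partial_\zeta S=\varsigma\,\Pi\,\Big(\sigma+\Big(\frac{\zeta\Pi}{2\pi}\Big)^2\mathsf q\Big).
\end{equation}

In case (b) the kick does not depend on the spike. As the width tends to zero, $\Pi$ and $\mathsf q$ tend to their values for $V\equiv-1$, uniformly on each half-line $h\ge h_0>0$. We will choose $\eta$, then $h_0$, then the width, and we will use $\Pi$ only for $h\ge h_0$. In case (a) all $h>0$ are allowed.

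\smallskip
\emph{Step 2: periodic orbits.}
The equation $\bar\zeta=\zeta$ has a smooth solution $\xi=-\arg M+O(\eta)$. Let $\Delta(\zeta,E)$ be the value of $\bar\xi-\xi$ on it; this function is $O(\eta)$ in $C^1$. For each $h$, the equation
\[
\zeta\,\Pi(h)+2\pi a+\Delta\big(\zeta,h+\zeta^2/(2\sigma)\big)=0
\]
has a unique solution $\zeta(h)$, and $\zeta(h)\Pi(h)=-2\pi a+O(\eta)$. We obtain a smooth family of fixed points. At these points \eqref{eq:twist} yields
\begin{equation}\label{eq:twist2}
\varsigma\sigma\,\partial_\zeta S\ge4c_0>0,
\end{equation}
with $c_0$ independent of $\eta$. In case (a) this uses $\mathsf q\ge1$, and in case (b) it uses that $\mathsf q$ is close to $1$.

Near these points $\partial_\xi\bar\zeta\ne0$, so the kick can be written as $\xi=X^-(\zeta,\bar\zeta)$, $\bar\xi=X^+(\zeta,\bar\zeta)$. Orbits correspond to solutions of $\Psi(\zeta_{j-1},\zeta_j,\zeta_{j+1})=0$, where
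\[
\Psi(\zeta_-,\zeta,\zeta_+)=\varsigma\sigma\,\big[X^-(\zeta,\zeta_+)-X^+(\zeta_-,\zeta)-S(\zeta)\big].
\]
We have $\partial_{\bar\zeta}X^-=1/\partial_\xi\bar\zeta$ and $\partial_\zeta X^+=-(1+O(\eta))/\partial_\xi\bar\zeta$. Also $\Psi(\zeta,\zeta,\zeta)=-\varsigma\sigma(\Delta+S)$. Hence, for small $\eta$, at the fixed points
\begin{equation}\label{eq:dominance}
0<\partial_1\Psi,\ \partial_3\Psi\le C/\eta,\qquad (\partial_1+\partial_2+\partial_3)\Psi\le-c_0,
\end{equation}
with room to spare. We now fix $\eta$.

The multipliers are the roots $\mu$ of $\mu^2\partial_3\Psi+\mu\,\partial_2\Psi+\partial_1\Psi$. This polynomial is positive at $0$ and at $+\infty$, and negative at $1$. So the orbits are hyperbolic, with positive multipliers. Since $1$ is not a multiplier, $dE/dh\ne0$ along the family.

Return to the original units and let $h\to\infty$. The period tends to zero, while $x_2$ is periodic and $x_2''$ is bounded. Thus $y_2\to0$ and $x_2$ is almost constant. The identity $\int w_0\sin x_2\,d\tau=0$ and the bound on $\arg M$ give $x_2\to0$. Finally, $E\sim\frac12\Gamma_{11}(\Gamma^{-1})_{11}y_1^2$. This proves (i).

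\smallskip
\emph{Step 3: the connection.}
Take a small $h_*>0$, let $\zeta_*=\zeta(h_*)$, and let $E$ be the corresponding energy. Since $\Pi(h_*)=O(|\log h_*|)$, we have $h_*\ll\zeta_*^2$. Define $\zeta_0$, with the sign of $\zeta_*$, by $\zeta_0^2=\zeta_*^2+2\sigma h_*$. Then $\zeta_0/\zeta_*\to1$ as $h_*\to0$. The orbit $Q_E$ with $y_2=\zeta_0$ lies on this energy level. One branch of its unstable manifold arrives at the first kick as the circle $\{\zeta=\zeta_0\}$.

We therefore look for a solution $(\zeta_j)_{j\ge0}$ of the recurrence, with this $\zeta_0$, that tends to $\zeta_*$. Suppose that $\zeta_0<\zeta_*$; the other case is symmetric. Let $\underline\zeta=\zeta_0+c_1(\zeta_*-\zeta_0)$, where $c_1>0$ satisfies $c_0(1-c_1)>c_1C/\eta$.

For small $h_*$, the inequalities \eqref{eq:dominance} hold on $[\zeta_0,\zeta_*]\times[\underline\zeta,\zeta_*]\times[\zeta_0,\zeta_*]$. Indeed, the derivatives of $X^\pm$ are uniformly continuous, so we only have to check \eqref{eq:twist2} on $[\underline\zeta,\zeta_*]$, with $3c_0$ in place of $4c_0$. On this interval $c_1h_*/2\le h\le h_*$. In case (a) the bound follows from \eqref{eq:twist}, $\mathsf q\ge1$ and $\Pi(h)\ge\Pi(h_*)$. In case (b) it follows by taking $h_0=c_1h_*/2$ and a narrow spike.

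Since $\Psi(\zeta_*,\zeta_*,\zeta_*)=0$, the choice of $c_1$ gives
\[
\Psi(\underline\zeta,\underline\zeta,\underline\zeta)\ \ge\ \Psi(\zeta_0,\underline\zeta,\underline\zeta)\ >\ 0\ \ge\ \Psi(\zeta_0,\zeta_*,\zeta_*).
\]
For small $\vartheta>0$, the map
\[
(\zeta_j)_{j\ge1}\mapsto\big(\zeta_j+\vartheta\,\Psi(\zeta_{j-1},\zeta_j,\zeta_{j+1})\big)_{j\ge1}
\]
is order preserving, and so it sends $[\underline\zeta,\zeta_*]^{\mathbb N}$ into itself. By \eqref{eq:dominance} it contracts the supremum norm by the factor $1-\vartheta c_0$. Its fixed point solves the recurrence. The same estimate shows that $\limsup|\zeta_j-\zeta_*|$ is at most $1-\vartheta c_0$ times itself, hence zero. This is the heteroclinic orbit.

A vector in the section that is tangent to both invariant manifolds gives a bounded solution of the linearized recurrence that vanishes at $j=0$. By \eqref{eq:dominance} this solution is zero. Thus the intersection is transverse, and it persists for nearby energies.
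\end{proof}

\section{Construction of a chain of resonances}\label{sec:chain}

\subsection{Chains}
We use formula \eqref{eq:Z} for every real non-isotropic $k$. Since $\la k,Z_k\ra=0$, the field $Z_k$ is tangent to $\Sigma_k$.

A \emph{chain} is a simple curve made of an odd number of consecutive arcs $\gamma_1,\dots,\gamma_N$, together with resonances $k_1,\dots,k_N$, such that:
\begin{description}
\item[(C1)] $\gamma_j\subset\Sigma_{k_j}$ is an orbit segment of $Z_{k_j}$, along which $k_j$ is non-isotropic and $Z_{k_j}\ne0$.
\item[(C2)] At the \emph{junction} $I^j$, where $\gamma_j$ ends and $\gamma_{j+1}$ begins, the pair $\{k,l\}=\{k_j,k_{j+1}\}$ satisfies
\[
\la k,l\ra\,\la k,Z_l\ra\,\la l,Z_k\ra\,\det\Gamma\ne0 .
\]
\item[(C3)] For some $c,\varkappa>0$, we have $|\Omega_m(I^j)|\ge c|\hat m|^{-\varkappa}$ for all integer vectors $\hat m$ outside the plane spanned by $\hat k_j$ and $\hat k_{j+1}$.
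\end{description}
By (C2), at a junction each of the two arcs is transverse to the resonant hypersurface of the other.

\begin{lem}\label{lem:chain}
Let $\gamma$ and $\delta$ be as in Theorem \ref{thm:main}. Let $\mathcal R$ be a finite set of resonances, and $\Sigma_{\mathcal R}=\bigcup_{k\in\mathcal R}\Sigma_k$. There is a finite set $\mathcal P$ of regular points, each on exactly one of these hypersurfaces, with the following property. For every neighborhood of $\mathcal P$, there is a chain that $\delta/2$-traces $\gamma$ and meets $\Sigma_{\mathcal R}$ only in odd arcs $\gamma_j$ with $k_j\in\mathcal R$. These arcs lie in the given neighborhood, and $\la k,k\ra\la l,l\ra>0$ at both of their ends.
\end{lem}

\begin{proof}
We begin with two observations. First, if $v\in\mathcal C(I)$ and $\la v,v\ra\la G,G\ra\ne\la v,G\ra^2$, then
\[
l=G-\frac{\la v,G\ra}{\la v,v\ra}\,v
\]
is non-isotropic and $Z_l$ is a positive multiple of $v$. We call such a $v$ a \emph{sliding direction}. This condition is open in $(I,v)$ and dense in $\mathcal C(I)$, so the convex hull of the sliding directions is $\mathcal K(I)$. Conversely, $Z_l$ is a sliding direction for generic $l$.

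Second, let $k$ be non-isotropic with $Z_k\ne0$. For $l=k+bv$ and small $b$,
\begin{equation}\label{eq:cross}
\la k,Z_l\ra=-b\,\la v,Z_l\ra=-b\,\la v,Z_k\ra+O(b^2).
\end{equation}
In particular, no factor in (C2) vanishes identically in $l$. Hence (C2) holds for an open and dense set of real $l$.

Approximate $\gamma$ by a polygon whose edges have directions in $\mathcal K$. By (H2), we may move the vertices so that it meets $\Sigma_{\mathcal R}$ transversally, at regular points that lie on only one hypersurface $\Sigma_k$. At each such point we insert a short \emph{crossing edge}, which crosses $\Sigma_k$ in the same sense as before. It has a sliding direction $Z_l$, where $l$ satisfies (C2) and $\la k,k\ra\la l,l\ra>0$. If $A$ is definite, a small generic change of direction achieves this. If $A$ is indefinite, we choose $l$ close to $k$, using \eqref{eq:cross} to obtain the correct sense. In that case $\mathcal K=\R^n$ near the point, by Proposition \ref{prop:admissible}, so we can reconnect the polygon on both sides.

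Replace all other edges by fine zigzags with sliding directions that avoid $\Sigma_{\mathcal R}$, and put the vertices in general position. If $n\ge3$, the polygon is now simple. If $n=2$, we erase its loops; they are small because $\gamma$ is injective. Let $\mathcal P$ be the set of remaining crossing points.

We now follow this polygon by short resonant arcs. Suppose that we have reached a point $I$ along an orbit of $Z_k$ in $\Sigma_k$. Choose a real $l$ that satisfies (C2), with $Z_l(I)$ almost in the direction of the current edge. Then choose a resonance almost parallel to $(l,-l\cdot\omega(I))$. Since $\la l,Z_k\ra\ne0$, its hypersurface cuts the orbit of $Z_k$ as close to $I$ as we wish. From there we follow the new field for a short length. The first arc is chosen in the same way, with no previous orbit to cut. When we hit $\Sigma_k$ with $k\in\mathcal R$, the conditions imposed on the crossing edge still hold, since they are open. We then slide along $Z_k$ for a very short time, and resume. One extra arc can be inserted wherever needed to obtain the required parities.

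The resulting curve is uniformly close to the polygon. Near each point of the polygon, some linear function increases strictly along it; at points of $\mathcal P$ this holds because $Z_k$ and $Z_l$ are independent. Hence the curve is simple.

It remains to obtain (C3). Move $I^1$ within $\Sigma_{k_1}\cap\Sigma_{k_2}$, keeping all the resonances. By (C2), each map $I^1\mapsto I^j$ is a local diffeomorphism onto $\Sigma_{k_j}\cap\Sigma_{k_{j+1}}$. In the coordinates $\omega$ this set is a rational affine subspace. On it, the functions $\Omega_m$ in (C3) are nonzero affine functions whose coefficients are rational with a fixed denominator. By the Borel--Cantelli lemma, (C3) holds for almost every choice. For $n=2$ it is automatic.
\end{proof}

\subsection{Choice of the perturbation}
Trigonometric polynomials in $(\theta,t)$, with coefficients smooth in $I$, are dense in $C^r$. Let $f_0$ be one of them, and let $\mathcal R$ be the set of resonances parallel to its harmonics. We construct a function $f_*$ arbitrarily close to $f_0$.

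For $k\in\mathcal R$, the harmonics of $f_0$ that are nonzero multiples of $\hat k$ add up to a function of $(I,x_k)$. By a small change of $f_0$ that does not enlarge $\mathcal R$, we make this function peaked at the points of $\mathcal P\cap\Sigma_k$. We then take a chain from Lemma \ref{lem:chain}, with a neighborhood of $\mathcal P$ in which the functions remain peaked and each peak moves by less than $1/2$.

Fix small disjoint balls $\mathcal O_j$ around the junctions. In $\mathcal O_j$, each of the two arcs meets the resonant hypersurface of the other only at $I^j$. Each cutoff below belongs to one arc. We choose its support so that it meets the other arcs only in the balls at the ends of that arc.

\emph{Odd arcs.} If $k_j\in\mathcal R$, let $W_j(I,x_{k_j})$ be the peaked function just described. Otherwise let $W_j$ be a narrow spike of small amplitude, and add $\chi_j(I)W_j(x_{k_j})$ to $f_0$, where $\chi_j=1$ near $\gamma_j$.

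\emph{Junctions.} From now on, at a junction, $k$ denotes the resonance of the odd arc and $l$ that of the even arc. We apply Proposition \ref{prop:junction} with the function $W$ of the odd arc. We prescribe for $y_1$ the sign of $\Omega_k$ on the even arc near the junction. We let the connection go from $Q_E$ to $P_E$ if the odd arc comes first, and from $P_E$ to $Q_E$ otherwise. By Lemma \ref{lem:chain}, we are in case (a) whenever $k\in\mathcal R$. We obtain a function $w$ and a \emph{junction potential} \eqref{eq:U}.

\emph{Even arcs.} Let $l=k_j$, and let $w^-$, $w^+$ be the functions obtained at the two ends of $\gamma_j$. Add to $f_0$ the term
\[
\sgn\la l,l\ra\,\big[\chi^-(I)\,w^-(x_{k_{j-1}})+\chi^0(I)+\chi^+(I)\,w^+(x_{k_{j+1}})\big]\cos x_l .
\]
The cutoffs $\chi^\pm\ge0$ are supported in the two balls and equal $1$ near the junctions. The function $\chi^0\ge0$ is small and vanishes near all other arcs. We choose it so that the mean value $b_j(I)$ of the bracket is positive on $\gamma_j$. We set $W_j=\sgn\la l,l\ra\,b_j(I)\cos x_l$, which has its peak at $0$.

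Let $f_*$ be the resulting function. The cutoffs $\chi_j$, $\chi^\pm$ are fixed before the amplitudes, so $f_*$ is as close to $f_0$ as we wish. To prove Theorem \ref{thm:main}, it suffices to show that its conclusion holds uniformly for $f$ in a $C^2$ neighborhood of $f_*$. The set $\mathcal U$ is then the union of all such neighborhoods.

\section{Hyperbolic dynamics along the chain}\label{sec:blocks}

We assume that $\rho$, $\sqrt\eps$, and the $C^2$ norm of $f-f_*$ near the chain are at most $\kappa$. The small number $\kappa$ is chosen after all other constants of this section.

\subsection{Local models}
Given a time $t_\circ$ and a base point $I_\circ$, write
\[
I=I_\circ+\sqrt\eps\,Y,\qquad \theta=\omega(I_\circ)(t-t_\circ)+\Theta .
\]
If $I_\circ\in\Sigma_k$, then $x_k=k\cdot\Theta+\mathrm{const}$, and $y_k=\la k,Y\ra+O(\sqrt\eps)$ for bounded $Y$.

\begin{lem}\label{lem:compare}
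For bounded $Y$ and bounded $\tau$-intervals, the flow of \eqref{eq:main} is $C^1$-close to the flow of the Hamiltonian $\frac12\la Y,Y\ra+U$ in each of the following cases.
\begin{itemize}
\item[(a)] $I_\circ\in\Sigma_{k_j}\cap\Sigma_{k_{j+1}}$ is $\kappa$-close to $I^j$, and $U$ is the junction potential.
\item[(b)] $j$ is odd, $I_\circ\in\Sigma_{k_j}$ is $\kappa$-close to $\gamma_j$, and $U=W_j(I_\circ,x_{k_j})$. The angle $x_{k_j}$ is assumed to stay within distance $1$ of the peak.
\item[(c)] $j$ is even, $I_\circ\in\Sigma_{k_j}$ is $\kappa$-close to $\gamma_j$, and $U=W_j(I_\circ,x_{k_j})$. In the ball at each end of $\gamma_j$ we assume $|y_k|\ge R$.
\end{itemize}
The error tends uniformly to zero as $\kappa\to0$ and, in case (c), $R\to\infty$. Case (c) also holds with the junction model in place of \eqref{eq:main}.
\end{lem}

\begin{proof}
In $C^1$, the equations are $\Theta'=A(I_\circ)Y+O(\kappa)$ and $Y'=-\partial_\theta f_*(I_\circ,\theta,t)+O(\kappa)$. Some terms of $f_*-U$ are independent of the angles. In case (b), the terms containing $w^\pm$ vanish in the region considered. All remaining terms are sums of harmonics, with rapidly decreasing coefficients, that satisfy $|y_m|\ge c/\sqrt\eps$, or $|y_m|\geq c\min(R,1/\sqrt\eps)$ in case (c). Apply \eqref{eq:osc} and Gronwall's inequality, first to the equations and then to the variational equations.
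\end{proof}

Split $Y$ into a component in the span of the one or two resonant vectors, and a component orthogonal to it for $\la\cdot,\cdot\ra$. Each model becomes the product of a free motion and a \emph{reduced system}. The latter is \eqref{eq:model} in case (a), and a pendulum with a saddle at the peak in cases (b) and (c). In compactness arguments we work modulo translations of the free variables.

\subsection{Blocks}
We define a sequence of blocks $B_1,B_1^*,B_2,B_2^*,\dots,B_N$. Each is of the form $\{|u|,|s|\le d\}$, for suitable functions $u,s$.

For the \emph{saddle block} $B_j$, we take
\[
u,s=y_{k_j}\pm\nu_j(I)\big(x_{k_j}-x_*(I)\big),
\]
where $x_*(I)$ is the peak of $W_j$ and $\nu_j(I)$ is the positive exponent of the saddle. The action is restricted to be $\kappa$-close to $\gamma_j$. If $j$ is even, we also require in the two end balls that $|y_k|\ge R$, and that $y_k$ have the sign of $\Omega_k$ on $\gamma_j$.

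For the \emph{corner block} $B_j^*$, the action is $\kappa$-close to $I^j$, and $E$ is restricted to a compact interval specified below. The functions $u,s$ are smooth functions of $(x,y)$ that vanish on the cylinder $\bigcup_EP_E$. Along the cylinder, $du$ and $ds$ are dual to its unstable and stable Floquet directions. Such functions exist because the multipliers are positive.

In either model, $\Lambda=\{u=s=0\}$ is a normally hyperbolic invariant manifold, with a splitting $T\Lambda\oplus E^u\oplus E^s$. Vectors in $T\Lambda$ grow at most linearly, so $T\Lambda$ is $\varpi$-orthogonal to $E^u\oplus E^s$ and is symplectic. Define the cones
\[
C^u_K=\{v:|du(v)|\ge|v|/K\},\qquad C^s_K=\{v:|ds(v)|\ge|v|/K\}.
\]
We take $K$ so large that $E^u\subset C^u_{K/8}$ and $E^s\subset C^s_{K/8}$, and that the following holds near $\Lambda$:
\begin{description}
\item[(K)] $\varpi$ is uniformly nondegenerate on the $(2n-2)$-dimensional subspaces that meet $C^u_K\cup C^s_K$ only at $0$.
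\end{description}
This is possible because such subspaces are $O(1/K)$-close to $\ker du\cap\ker ds$.

All curves below lie in the phase space at a fixed time. A \emph{$u$-arc} is a $C^1$ curve tangent to $C^u_K$, on which $u$ runs over $[-d,d]$ and $|s|\le d$. Its \emph{center} is its point with $u=0$. An \emph{$s$-curve} is a $C^1$ curve, possibly a point, tangent to $C^s_K$, on which $|s|\le d$ and $|u|\le2d$. Both kinds of curves have length at most $2Kd$.

\begin{lem}\label{lem:step}
For each block $B$ there is an integer $\tau_B$ such that the following holds if $d$ is small, then $R$ is large (for even saddle blocks), and then $\kappa$ is small. Let $F$ be the flow map over a $\tau$-interval of length $\tau_B$. On $\{|u|,|s|\le2d\}$, the derivative $DF$ maps $C^u_{2K}$ into $C^u_{K/2}$ and at least triples $|du|$ on this cone. The derivative $DF^{-1}$ does the same for the stable cones and $|ds|$. Moreover:
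\begin{itemize}
\item[(i)] The image of a $u$-arc contains exactly one $u$-arc.
\item[(ii)] The part of the preimage of an $s$-curve that lies in $B$ is contained in one $s$-curve.
\end{itemize}
\end{lem}

\begin{proof}
In the model, at points of $\Lambda$, we have $du\circ DF=\mu_u\,du$ and $ds\circ DF^{-1}=\mu_s\,ds$. The factors $\mu_u,\mu_s>0$ grow exponentially with $\tau_B$. For large $\tau_B$ they exceed $4$, and the cone properties hold strictly. By continuity and Lemma \ref{lem:compare}, these properties persist. In addition, $u\circ F-\mu_uu$ and $s\circ F-s/\mu_s$ are as small as we wish compared with $d$, and likewise for $F^{-1}$.

On the image of a $u$-arc, $u$ is therefore monotone and covers $[-d,d]$, while $|s|<d$. On the preimage of an $s$-curve, $s$ is monotone and $|u|<d$. This gives (i) and (ii).
\end{proof}

We call the operation in (i) a \emph{step}.

\subsection{Transitions between blocks}
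To each pair of consecutive blocks we attach an interval $\mathcal E=[E_0-e,E_0+e]$ of energies of the junction model.

Between a corner block and its odd neighbor, $\mathcal E$ is a compact subinterval of the interval in Proposition \ref{prop:junction}(ii). The two blocks contain $P_E$ and $Q_E$, respectively.

Between a corner block and its even neighbor, $\mathcal E$ is given by $2R^2\le E/(\Gamma^{-1})_{11}\le8R^2$, so that $|y_k|$ ranges approximately from $2R$ to $4R$. For large $R$, Proposition \ref{prop:junction}(i) shows that $P_E$ lies in both blocks, with $|u|,|s|\le d/2$.

The energy interval of a corner block is the convex hull of its two intervals $\mathcal E$. A \emph{gate} of a block is its part over the ball at the junction where $E\in\mathcal E$. In an odd saddle block we keep only the component in which $y_l$ has the same sign as on $Q_E$. Thus each block has an entry gate and an exit gate, except at the two ends of the chain.

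The constants are chosen in this order: $K,\tau_B,d$ for the even saddle blocks; then $R$; then $K,\tau_B,d$ for the other blocks. We can arrange that, in a gate, $E$ varies by less than $e/100$ along $u$-arcs and $s$-curves. Indeed, in an even saddle block this variation is $O(R)$ while $e\ge cR^2$, and in the other blocks it is $O(d)$.

\begin{lem}\label{lem:transition}
Let $B,B'$ be consecutive blocks. There is an integer $\tau_{BB'}$ such that, for small $\kappa$, the flow map $F$ over this time has the following properties.
\begin{itemize}
\item[(i)] Every $u$-arc of $B$ whose center is in the exit gate, with $|E-E_0|\le e/10$, has a subarc that $F$ maps onto a $u$-arc in the entry gate of $B'$, on which $|E-E_0|\le e/5$.
\item[(ii)] At the points of these subarcs, $DF$ maps the cone $C^u_K$ of $B$ into that of $B'$. Its inverse maps the cone $C^s_K$ of $B'$ into that of $B$.
\item[(iii)] The points of all these subarcs whose images lie on a given $s$-curve of $B'$ are contained in at most $C$ $s$-curves of $B$.
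\end{itemize}
\end{lem}

\begin{proof}
We first work in the junction model, where $E$ is conserved. Let $O_E\subset B$ and $O'_E\subset B'$, $E\in\mathcal E$, be the periodic orbits named above. Let $\Lambda_1$ and $\Lambda_2$ be the products of the two families with the free variables.

An orbit of energy $E$ that remains in $B$ at all past step times lies in $W^u(O_E)$. The corresponding statement holds for future times and for $B'$. For corner blocks and odd saddle blocks, this holds because $d$ is small. For an even saddle block, consider the return map to $\{x_1=0\}$ on the energy level, in the coordinates $(x_2,y_2)$. By Lemma \ref{lem:compare}(c), an iterate of it with flight time $\tau_B+O(1/R)$ is $C^1$-close to the time-$\tau_B$ map of the pendulum. Its maximal invariant set near the saddle is therefore one hyperbolic fixed point, and this point corresponds to $P_E$.

Apply $m$ steps to a $u$-arc, and let $m\to\infty$. Limit points of the resulting arcs lie in $W^u(\Lambda_1)$. Limit tangent vectors contract exponentially in the past, by Lemma \ref{lem:step}. Hence the arcs become uniformly $C^1$-close to local strong unstable leaves of $\Lambda_1$.

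Each such leaf crosses $W^s(\Lambda_2)$ transversally, at a point $z$ that can be chosen in a fixed compact set. If $O_E=O'_E$, we take the base point of the leaf. Otherwise we take a point of the heteroclinic orbit, which meets the local strong unstable leaf of every point of $O_E$. For the same reason, the strong stable leaf through $z$ is transverse to $W^u(\Lambda_1)$.

So, for large $m$, our arc crosses $W^s(\Lambda_2)$ transversally near $z$. By the inclination lemma \cite{PdM}, small subarcs around the crossing have forward images that approach, in $C^1$, strong unstable leaves of $\Lambda_2$ of any prescribed length. By Lemma \ref{lem:step} these leaves contain $u$-arcs of $B'$. By compactness, one sufficiently large further time works for all arcs. This gives (i).

The orbits so obtained spend a long time in $B$, pass close to $z$, and spend a long time in $B'$. A vector of the unstable cone arrives near $z$ almost tangent to the strong unstable leaf. It is then uniformly transverse to $W^s(\Lambda_2)$. Hence it enters the cone $C^u_{K/2}$ of $B'$ after a bounded time, and stays there. Reversing time gives the statement on stable cones. This proves (ii), with $K/2$ in the target cones.

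All these conclusions hold with room to spare, and also for slightly shorter arcs tangent to $C^u_{2K}$. By Lemma \ref{lem:compare}(a), they hold for \eqref{eq:main} when $\kappa$ is small. In addition, $E$ then changes by less than $e/100$ along the transition.

Finally, the derivative of the model map is uniformly continuous. So the stable cone property holds within a fixed distance $d_0$ of the images of the subarcs. Cut the given $s$-curve into boundedly many pieces of length at most $d_0$. Trim each piece to the smallest subarc containing the images that lie on it. For small $d_0$, its preimage is an $s$-curve of $B$. This proves (iii).
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:pendulum}}\label{sec:proof}

Lemmas \ref{lem:step} and \ref{lem:transition} control the hyperbolic coordinates. They do not show that an orbit advances along the chain, since $f-f_*$ may be much larger than $\rho$. We now prove that some orbit does.

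Condition \eqref{eq:range} says that $\eps\le\rho^{1/\beta}$ and $\rho\le\rho_0$. We choose $\beta$ last, so we may assume that $\eps$ is smaller than any fixed power of $\rho$. With $\varkappa$ from (C3), set
\[
L_1=\lceil\rho^{-6}\rceil,\qquad \delta_1=L_1^{-\varkappa-2},\qquad \delta_2=\rho\,\delta_1 .
\]
Let $\mathsf T$ be the total time that the fields $Z_{k_j}$ need to traverse the chain, and let $\tau_{\max}=(\mathsf T+1)/(\rho\sqrt\eps)$.

\subsection{Selection of orbits}
At a fixed time, let $\Lambda^j=\{u=s=0\}\subset B_j$. This is the set where $I\in\Sigma_{k_j}$ and $x_{k_j}=x_*(I)$. It carries the measure $\mathfrak m=|\varpi^{n-1}|$, which is comparable to its volume in the rescaled metric.

The Hamiltonian vector fields of $s$ and $u$ are almost parallel to $E^u$ and $E^s$, respectively. Hence the characteristics of the hypersurface $\{s=0\}\subset B_j$ are $u$-arcs, and those of $\{u=0\}$ are $s$-curves. The projections onto $\Lambda^j$ along characteristics preserve $\varpi$. We denote the second projection by $\pi:\{u=0\}\to\Lambda^j$.

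Let $\mathcal N\subset\Lambda^1$ be the set of points, at time $0$, whose action is $\delta_2$-close to the initial point of the chain. Then
\begin{equation}\label{eq:N}
\mathfrak m(\mathcal N)\ge c\,(\delta_2/\sqrt\eps)^{n-1}.
\end{equation}
For $z\in\mathcal N$, start with the characteristic of $\{s=0\}$ through $z$, and repeat the following rule.
\begin{itemize}
\item If the center of the current arc is in the exit gate, with $|E-E_0|\le e/10$, apply Lemma \ref{lem:transition}(i). The subarc is chosen by a fixed Borel rule.
\item Otherwise make a step.
\end{itemize}
We stop when $\tau$ exceeds $\tau_{\max}$. We also stop when the action of the center is farther than $\delta_1$ from the arc or junction of the current block.

A \emph{selected orbit} is the past orbit of the center of one of these arcs. It passes through all the earlier arcs. The next lemma shows that the procedure cannot run out of a block through its entry gate.

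\subsection{Drift through the junctions}

\begin{lem}\label{lem:drift}
A selected orbit spends a time at most $C/\rho$ in a corner block, moving from the entry gate to the exit gate. In any block, it can be in the part $|E-E_0|\le e/4$ of the entry gate only during a time $C/\rho$ after entering the block. In an even saddle block, it leaves the entry gate in the direction of increasing $|y_k|$ and never crosses it back.
\end{lem}

\begin{proof}
Consider an interval of length $\Delta\tau\le\rho^{-2}$ spent in a corner block or in an entry gate. On it $y=(y_k,y_l)$ is bounded, and $|I-I^j|\le C\delta_1$ by (C2). Let $\bar f(\theta,t)$ be the part of $f(I^j,\theta,t)$ whose harmonics lie in the plane of $\hat k,\hat l$. It is an average of $f$ over a subtorus, and so $\bar f=U+\mathrm{const}+O(\kappa)$. Its gradient has the form $p_1\hat k+p_2\hat l$. Let $p=(p_1,p_2)$, and let $g=\Gamma^{-1}(\la k,G\ra,\la l,G\ra)$, evaluated at $I^j$. By \eqref{eq:xy},
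\[
y'=-\Gamma(p+\rho g)+\mathsf r+O(\delta_1),\qquad x'=y+O(\sqrt\eps),\qquad \bar f'=p\cdot x',
\]
where $\mathsf r$ comes from $\partial_\theta(f(I^j,\cdot)-\bar f)$. Hence
\[
\big(\tfrac12\,y\cdot\Gamma^{-1}y+\bar f+\rho\,g\cdot x\big)'=y\cdot\Gamma^{-1}\mathsf r+O(\delta_1).
\]
Truncate $\mathsf r$ at order $L_1$. By \eqref{eq:Fejer} the error is $O(\rho^3)$. By (C3) and the choice of $\delta_1$, the remaining harmonics satisfy $|y_m|\ge cL_1^{-\varkappa}/\sqrt\eps$. By \eqref{eq:osc}, they contribute $O(L_1^C\sqrt\eps)=O(\rho^3)$ per unit time. The increments over the interval therefore satisfy
\[
\Delta E=-\rho\,g\cdot\Delta x+O(\kappa).
\]
A computation gives
\[
g_1=-(\Gamma^{-1})_{11}\la k,Z_l\ra,\qquad g_2=-(\Gamma^{-1})_{22}\la l,Z_k\ra,
\]
and both numbers are nonzero by (C2).

In a corner block or an even saddle block, $\Delta x_2$ is bounded, while $x_1'$ has a fixed sign and is bounded away from zero. In the gate of an odd saddle block, the roles of $x_1$ and $x_2$ are exchanged. In all cases, with a fixed sign,
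\begin{equation}\label{eq:drift}
\pm\Delta E\ge c\rho\,\Delta\tau-C\kappa .
\end{equation}
In the first two cases,
\[
\Delta E/(\Gamma^{-1})_{11}=\rho\,\la k,Z_l\ra\,\Delta x_1+O(\kappa).
\]
By our choice of the sign of $y_1$, the main term is positive if the even arc leaves the junction, and negative if it arrives there. This is the asserted direction.

Take $\kappa$ so small that $C\kappa$, and the change of $E$ along an orbit in one step, are less than $e/100$ for all gates. By \eqref{eq:drift}, each stay in one of the regions considered lasts at most $C/\rho$, which is less than $\rho^{-2}$. During a stay, $E$ cannot move backwards by more than $e/100$. A gate separates its saddle block, so an orbit that returns to the entry gate does so through the end by which it left. It then cannot reach the part $|E-E_0|\le e/4$.
\end{proof}

\subsection{A volume estimate}

\begin{lem}\label{lem:volume}
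Fix an integer $\tau\le\tau_{\max}$, an index $j$, and a Borel set $\mathcal A\subset\Lambda^j$ at time $\tau$. Let $\mathcal N'$ be the set of $z\in\mathcal N$ for which the procedure yields, at time $\tau$, an arc in $B_j$ whose center lies in $\pi^{-1}(\mathcal A)$. Then
\[
\mathfrak m(\mathcal N')\le C\rho^{-2N}\,\mathfrak m(\mathcal A).
\]
\end{lem}

\begin{proof}
Let $\Phi$ be the flow map from time $0$ to time $\tau$. Each $z\in\mathcal N'$ gives one selected orbit. Its initial point lies in
\[
\mathcal V=\{s=0\}\cap\{u\circ\Phi=0\},
\]
where $s$ refers to $B_1$ and $u$ to $B_j$. By the invariance of the unstable cones, near such a point $\mathcal V$ is a $C^1$ manifold of dimension $2n-2$, transverse in $\{s=0\}$ to the initial arcs. We estimate the Jacobian and the multiplicity of $\pi\circ\Phi$ on the set of these initial points.

\smallskip
\emph{Jacobian.} Let $v\ne0$ be tangent to $\mathcal V$. If its image were in the unstable cone at some stage of the procedure, it would still be there at time $\tau$, where $du$ vanishes on it. If its image were in the stable cone at some stage, then $v$ would be in the stable cone at time $0$, where $ds(v)=0$. Thus (K) applies, at every stage, to the image of the tangent space of $\mathcal V$. By \eqref{eq:Lie}, the value of $\varpi^{n-1}$ on a transported basis changes by a factor $1+O(\rho\sqrt\eps)$ in each step or transition. There are $O(1/(\rho\sqrt\eps))$ of these. Hence the Jacobian of $\pi\circ\Phi$ with respect to $|\varpi^{n-1}|$ is at least $c$.

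\smallskip
\emph{Multiplicity.} We claim that, at any given stage time, at most $(C/\rho)^{i-1}$ of these orbits are in the $i$-th block and lie on a given $s$-curve. By Lemma \ref{lem:step}(ii), orbits on a common $s$-curve stay on a common $s$-curve in the past, for as long as they make steps in that block.

For $i=1$, the orbits therefore lie on one $s$-curve at time $0$. This curve meets $\{s=0\}$ at most once, and the claim follows.

Let $i>1$. Suppose that two of the orbits entered the block at times $\tau_1<\tau_2$. At time $\tau_2$ they lie on a common $s$-curve. So the first one is then in the entry gate, with $|E-E_0|\le e/4$. By Lemma \ref{lem:drift}, $\tau_2-\tau_1\le C/\rho$. Hence there are at most $C/\rho$ possible entry times. For each of them, Lemma \ref{lem:transition}(iii) places the corresponding orbits on at most $C$ $s$-curves of the previous block. The claim follows by induction.

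\smallskip
The fibers of $\pi$ are $s$-curves, and there are $2N-1$ blocks. So the multiplicity is at most $C\rho^{-2N}$. The area formula concludes the proof.
\end{proof}

\subsection{Existence of diffusing orbits}
Let $L_2=\lceil(\rho\delta_2)^{-2}\rceil$. Let $\delta_3$ be a power of $\rho$, to be fixed below. We call a step in $B_j$ \emph{bad} if the center of its initial arc satisfies $|\Omega_m(I)|\le\delta_3$ for some integer vector $\hat m\notin\R\hat k_j$ with $|\hat m|_\infty\le L_2$.

In the coordinates $\omega$, the restriction of such an $\Omega_m$ to $\Sigma_{k_j}$ is a nonzero affine function with rational coefficients of fixed denominator. So the set $\{|\Omega_m|\le2\delta_3\}$ has $(n-1)$-dimensional volume $O(\delta_3)$ in $\Sigma_{k_j}$, near $\gamma_j$. The projection $\pi$ changes $I$ by $O(\sqrt\eps)$. By Lemma \ref{lem:volume} and \eqref{eq:N}, the mean over $\mathcal N$ of the number of bad steps is at most
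\[
C\,\tau_{\max}\,\rho^{-2N}\,\delta_2^{\,1-n}\,L_2^{\,n+1}\,\delta_3 .
\]
We fix $\delta_3$ so that this is at most $\rho\delta_2\tau_{\max}$. We then choose $z\in\mathcal N$ with no more bad steps than this, and consider the selected orbit through the center of its last arc.

In the slow time $\mathsf t=\lambda t$, the actions satisfy
\[
\frac{dI}{d\mathsf t}=-G(I)-\rho^{-1}\partial_\theta f .
\]
While the orbit is in $B_j$, the harmonics parallel to $\hat k_j$ contribute a multiple of $k_j$. We estimate the integral of the rest of $\rho^{-1}\partial_\theta f$ over any subinterval of this stay.
\begin{itemize}
\item The bad steps occupy a slow time $O(\rho\delta_2)$, so they contribute $O(\delta_2)$.
\item By \eqref{eq:Fejer}, truncation at order $L_2$ costs $O(\rho^{-1}L_2^{-1/2})=O(\delta_2)$.
\item During the other steps, the remaining harmonics satisfy $|y_m|\ge\delta_3/(2\sqrt\eps)$. By \eqref{eq:osc} they contribute $O(\rho^{-1}L_2^C\sqrt\eps/\delta_3)$, which is $O(\delta_2)$ for small $\beta$.
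\end{itemize}
Let $\mathsf P$ be the linear projection $\R^n\to\R^n/\R k_j$. We have shown that
\[
\mathsf PI(\mathsf t)-\mathsf PI(\mathsf t_0)=-\int_{\mathsf t_0}^{\mathsf t}\mathsf PG(I)\,d\mathsf t+O(\delta_2).
\]
Also $\Omega_{k_j}(I)=O(\sqrt\eps)$ in $B_j$. Since $k_j$ is non-isotropic, $\mathsf P$ restricts to a local diffeomorphism on $\Sigma_{k_j}$, and it sends $Z_{k_j}$ to $-\mathsf PG$. By Gronwall's inequality, $I(\mathsf t)$ follows an orbit of $Z_{k_j}$ with error $O(\delta_2)$.

We now argue by induction on $j$. Suppose that the orbit enters $B_j$ within $O(\delta_2)$ of the initial point of $\gamma_j$. It then follows $\gamma_j$ with error $O(\delta_2)\ll\delta_1$, so the procedure does not stop on the way.

Let $j<N$. By (C2), the orbit of $Z_{k_j}$ crosses $\Sigma_{k_{j+1}}$ transversally at $I^j$. If our orbit stayed in $B_j$ for a further slow time $C\delta_2$, then $y_{k_{j+1}}$ would run from $\pm c\delta_2/\sqrt\eps$ to $\mp c\delta_2/\sqrt\eps$. The centers would thus have to pass the window $|E-E_0|\le e/10$ of the exit gate. They cannot jump over it. In an odd block, the window has a width in $y_{k_{j+1}}$ independent of $d$, while one step changes this variable by $O(d)+o(1)$ as $\kappa\to0$. In an even block, the window has width at least $cR$, one step changes the variable by $O(1)$, and the window comes before the boundary $|y_k|=R$.

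Hence the transition takes place within $O(\delta_2)$ of $I^j$. By Lemma \ref{lem:drift}, the orbit then passes through $B_j^*$ and enters $B_{j+1}$ within a $\tau$-time $C/\rho$. Meanwhile $I$ changes by $O(\sqrt\eps)$. This completes the induction.

Consequently, for $0\le\mathsf t\le\mathsf T$, the actions follow the whole chain with error $O(\delta_2)$. For small $\rho_0$ they $\delta$-trace $\gamma$, in the time $T=\mathsf T/\lambda$. All constants are uniform for $\|f-f_*\|_{C^2}\le\kappa$. Theorem \ref{thm:main} is proved. \qed

\subsection{The rotator-pendulum system}
In the libration region, let $(J,\phi)$ be action-angle variables for the pendulum, with $0<J<8/\pi$, and let $\omega_2(J)$ be its frequency. From now on a prime denotes $d/dJ$. The function $\omega_2$ is analytic and bounded, $\omega_2'<0$, and $\omega_2'\to-\infty$ at the separatrix. Put $b=\sqrt{-\omega_2'}$.

We have $p\,dq=J\,d\phi+dS_0$, where $S_0$ is a single-valued function. Therefore $-p\,\partial_p$ is the sum of $-J\partial_J$ and the Hamiltonian vector field of $S_0$. So \eqref{eq:pendulum} has the form \eqref{eq:main}, with actions $(I,J)$ and
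\[
A=\mathrm{diag}(1,-b^2),\qquad G=(I-\omega_*,J),\qquad f=H_1+\rho S_0 .
\]
The term $\rho S_0$ is harmless, since the constants in Theorem \ref{thm:main} are locally uniform in $f$.

Condition (H1) is clear. For (H2), consider a resonance $k_1I+k_2\omega_2(J)+k_0=0$. If $k_1=0$, it is a line $J=\mathrm{const}$ with at most three non-regular points. If $k_1\ne0$, it is a bounded analytic graph over $(0,8/\pi)$. On this graph,
\[
\la k,k\ra=k_1^2-k_2^2b^2\qquad\text{and}\qquad\la G,G\ra=(I-\omega_*)^2-J^2b^2
\]
do not vanish identically, because $b$ is unbounded. Neither does $k_2(I-\omega_*)-k_1J$, whose derivative is $-\la k,k\ra/k_1$. By analyticity, (H2) holds.

The analytic function $J^2b$ is not constant. Choose $J_0$, with pendulum energy in $\mathcal H$, such that $(J^2b)'(J_0)\ne0$. We claim that the segment from $(I_1-1,J_0)$ to $(I_2+1,J_0)$ is admissible.

By Proposition \ref{prop:admissible}, $\mathcal K=\R^2$ outside the two curves $I-\omega_*=\pm Jb(J)$. On these curves,
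\[
\la v,v\ra\la v,G\ra=\pm Jb\,(v_1\mp bv_2)^2\,(v_1\pm bv_2),
\]
so $\mathcal K$ is a half-plane bounded by the line $v_1=\mp bv_2$. This line is tangent to the curve only where $(J^2b)'=0$. At $J=J_0$ the half-plane therefore contains vectors that cross the curve in either sense. An arbitrarily small modification of the segment near each crossing has velocities in $\mathcal K$, which proves the claim.

We apply Theorem \ref{thm:main} to this segment, with a small $\delta$. Only the values of $H_1$ over a compact neighborhood of the segment matter. Hence the resulting set of couplings is open and dense in the space of $C^r$ couplings on the whole phase space. The last assertion of Theorem \ref{thm:pendulum} follows by intersecting these sets over rational $I_1$, $I_2$ and intervals $\mathcal H$ with rational endpoints. \qed

\begin{thebibliography}{GdlLMS25}

\bibitem[AGMS23]{AGS} S.~W. Akingbade, M.~Gidea and T.~M-Seara, \emph{Arnold diffusion in a model of dissipative system}, SIAM J. Appl. Dyn. Syst. \textbf{22} (2023), 1983--2023.

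\bibitem[Arn64]{Arnold} V.~I. Arnold, \emph{Instability of dynamical systems with many degrees of freedom}, Dokl. Akad. Nauk SSSR \textbf{156} (1964), 9--12.

\bibitem[BBB03]{BBB} M.~Berti, L.~Biasco and P.~Bolle, \emph{Drift in phase space: a new variational mechanism with optimal diffusion time}, J. Math. Pures Appl. \textbf{82} (2003), 613--664.

\bibitem[BKZ16]{BKZ} P.~Bernard, V.~Kaloshin and K.~Zhang, \emph{Arnold diffusion in arbitrary degrees of freedom and normally hyperbolic invariant cylinders}, Acta Math. \textbf{217} (2016), 1--79.

\bibitem[Chi79]{Chirikov} B.~V. Chirikov, \emph{A universal instability of many-dimensional oscillator systems}, Phys. Rep. \textbf{52} (1979), 263--379.

\bibitem[CL12]{CL} A.~Celletti and C.~Lhotka, \emph{Stability of nearly-integrable systems with dissipation}, arXiv:1202.2443.

\bibitem[DdlLS06]{DLS} A.~Delshams, R.~de~la Llave and T.~M. Seara, \emph{A geometric mechanism for diffusion in Hamiltonian systems overcoming the large gap problem: heuristics and rigorous verification on a model}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~844.

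\bibitem[DT18]{DT} M.~Davletshin and D.~Treschev, \emph{Arnold diffusion in multidimensional a priori unstable Hamiltonian systems}, arXiv:1807.07832.

\bibitem[Fri24]{Friction} \emph{Friction induced energy gain}, preprint, arXiv:2412.15901.

\bibitem[GdlLMS25]{GLS} M.~Gidea, R.~de~la Llave and T.~M-Seara, \emph{Geometric, topological and dynamical properties of conformally symplectic systems, normally hyperbolic invariant manifolds, and scattering maps}, arXiv:2508.14794.

\bibitem[GT08]{GT} V.~Gelfreich and D.~Turaev, \emph{Unbounded energy growth in Hamiltonian systems with a slowly varying parameter}, Comm. Math. Phys. \textbf{283} (2008), 769--794.

\bibitem[Gul26]{Gulkanov} A.~Gulkanov, \emph{The Arnold diffusion conjecture for generic analytic Hamiltonian systems with three or more degrees of freedom}, arXiv:2612.36634.

\bibitem[LM88]{LM} P.~Lochak and C.~Meunier, \emph{Multiphase averaging for classical systems}, Springer, 1988.

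\bibitem[Mon02]{Montgomery} R.~Montgomery, \emph{A tour of subriemannian geometries, their geodesics and applications}, Amer. Math. Soc., 2002.

\bibitem[Nei14]{Neishtadt} A.~I. Neishtadt, \emph{Averaging, passage through resonances, and capture into resonance in two-frequency systems}, Russian Math. Surveys \textbf{69} (2014), 771--843.

\bibitem[Nek77]{Nekhoroshev} N.~N. Nekhoroshev, \emph{An exponential estimate of the time of stability of nearly integrable Hamiltonian systems}, Russian Math. Surveys \textbf{32} (1977), no.~6, 1--65.

\bibitem[PdM82]{PdM} J.~Palis and W.~de Melo, \emph{Geometric theory of dynamical systems}, Springer, 1982.

\bibitem[Ten81]{Tennyson} J.~Tennyson, \emph{Enhancement of classical transport processes along resonances in near integrable systems with many degrees of freedom}, Memorandum UCB/ERL M81/7, University of California, Berkeley, 1981.

\bibitem[Tre04]{Treschev} D.~Treschev, \emph{Evolution of slow variables in a priori unstable Hamiltonian systems}, Nonlinearity \textbf{17} (2004), 1803--1841.

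\bibitem[Zgl09]{Zgliczynski} P.~Zgliczy\'nski, \emph{Covering relations, cone conditions and the stable manifold theorem}, J. Differential Equations \textbf{246} (2009), 1774--1819.

\end{thebibliography}

\end{document}
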